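\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Reach}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Control of the heat equation by its conductivity]{The reachable set of the heat equation controlled by its conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which states the heat equation can reach when the control is a scalar conductivity that is bounded above and below.
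On the torus or an insulated cube of dimension at least two, these are the H\"older continuous functions that are strictly majorised by the non-constant initial state, and two-valued conductivities suffice.
We also show that two fixed materials of large enough contrast bring every initial state to exact equilibrium in a fixed time.
\end{abstract}
\maketitle

\section{Introduction}
This article treats the heat equation as a control system, namely
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_t u=\dv(a\nabla u)&\text{in }(0,T)\times\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here
\begin{itemize}
\item $\Omega$ is the torus $\T^d=(\R/2\pi\Z)^d$ or the cube $(0,\pi)^d$ with insulated boundary, and $d\ge2$;
\item $u\colon(0,T)\times\Omega\to\R$ is the \emph{temperature}, and $u_0\in L^2(\Omega)$;
\item $a\colon(0,T)\times\Omega\to(0,\infty)$ is the \emph{conductivity}, which we may choose freely among the measurable functions for which $a$ and $1/a$ are bounded.
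\end{itemize}
We ask which functions occur as $u(T,\cdot)$. Two restrictions are classical. By the theorem of Nash \cite{Nash}, $u(T,\cdot)$ is H\"older continuous. By the second law of thermodynamics, the integral of every convex function of $u$ decreases. We prove that, once the second restriction is put in its strict form, there is no other.

\subsection{Earlier approaches to reachable states}
For the heat equation on an interval with boundary controls, the reachable states form a space of holomorphic functions, cf. \cite{DE,HO}. Less is known if the control is a coefficient, so that the problem is bilinear. For finitely many bounded control operators there is a general obstruction to exact controllability \cite{BMS}, and much of the parabolic theory concerns approximate controllability or special targets, cf. \cite{Khapalov}. Control by the principal coefficient has mainly been studied in optimal design \cite{MT,MPP}, where one passes to limits of ever finer mixtures.

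The same question arises in plasma physics. Fisch and Rax \cite{FR} asked how much energy can be extracted from a distribution by a freely chosen diffusion. This amounts to minimising a linear functional over the accessible states; see \cite{HSF} for the discrete problem. The closest result to ours is due to Kolmes and Fisch \cite{KF}. They showed that repeated averaging over pairs of cells of a fine grid approximates a rearrangement of the distribution. This is an approximation statement for discrete operations, and it does not say which states a diffusion equation attains.

One exact statement follows from the failure of backward uniqueness. Miller \cite{Miller} constructed an anisotropic conductivity and a particular non-trivial solution that vanishes in finite time. To our knowledge, the reachable set of \eqref{eq:heat} has not been determined for any non-constant $u_0$, even with anisotropic controls.

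\subsection{Setting}
We write $\Reach_T(u_0)$ for the set of all states $u(T,\cdot)$ in \eqref{eq:heat}. For $0<\alpha<\beta$, the subset obtained with conductivities that take only the values $\alpha$ and $\beta$ is denoted by $\Reach_T^{\alpha,\beta}(u_0)$.

A function $v\in L^2(\Omega)$ is \emph{majorised} by $u_0$, in symbols $v\prec u_0$, if
\begin{equation}\label{eq:major}
\int_\Omega v=\int_\Omega u_0\qquad\text{and}\qquad\int_\Omega(v-c)_+\le\int_\Omega(u_0-c)_+\quad\text{for all }c\in\R.
\end{equation}
If $v\in C(\overline\Omega)$ has the correct integral, the inequality is automatic for $c\notin[\min v,\max v]$. We call such a $v$ \emph{strictly majorised} by $u_0$ if the inequality is strict for every $c\in[\min v,\max v]$.

\subsection{Summary of the results}
The precise statements are given in later sections. They can be summarised as follows.
\begin{enumerate}[label=(R\arabic*)]
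\item\label{R1} If $u_0$ is not constant, then for every $T>0$
\[
\Reach_T(u_0)=\{v\colon v\text{ is H\"older continuous and strictly majorised by }u_0\}.
\]
Matrix-valued conductivities reach no further states (Theorem~\ref{thm:main}).
\item\label{R2} Each of these states is reached exactly by a two-valued conductivity (Theorems~\ref{thm:twophase} and~\ref{thm:main}).
\item\label{R3} There is a constant $K=K(d)$ such that, if $\beta\ge K\alpha$ and $\beta T\ge K$, then $\Reach_T^{\alpha,\beta}(u_0)$ contains the mean value of $u_0$ for every $u_0$. This is false if $\beta\le2\alpha$ or $\beta T<2$ (Theorem~\ref{thm:null}).
\end{enumerate}

\subsection{Some remarks on the results}
Every continuous $v$ with mean value $\bar v$ is strictly majorised by $\bar v+M\cos x_1$ for large $M$. Hence \ref{R1} contains a converse to Nash's theorem: \emph{every} H\"older continuous function is a positive-time slice of a solution to \eqref{eq:heat}. As Nash's exponent depends only on $d$ and on the contrast $\sup a/\inf a$, the contrast in \ref{R1} has to depend on the target.

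The assumption $d\ge2$ is necessary. On an insulated interval, monotone data stay monotone. For smooth coefficients and data this is the maximum principle for $\partial_xu$, and the general case follows by approximation.

Our construction uses the periodic structure of the domain. Results \ref{R1} and \ref{R2} transfer to certain images of the cube (Remark~\ref{rem:domains}), but we do not treat arbitrary domains.

\subsection{Fourier's law as a differential inclusion}
We split \eqref{eq:heat} into the conservation law $\partial_tu=\dv J$ and the constitutive law $J=a\nabla u$. At first we only require $J$ to lie in a ball determined by $\nabla u$. Convex integration then restores a two-valued scalar law \emph{without changing the initial or the final state}.

The relaxed law allows incompressible stirring, which brings us close to the target. To hit the target exactly, we superimpose an oscillation with non-degenerate critical points. Its gradient gives the flux enough room to remove small errors exactly, as in Coron's return method \cite{Coron}. The oscillation is then passed to ever higher frequencies, as in Miller's example, and disappears in finite time. If its amplitude decays slowly enough relative to its wavelength, it dominates the H\"older target on each small scale. The target can then be built one scale at a time.

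\subsection{Structure}
Section~\ref{sec:paths} introduces the relaxed problem, and Section~\ref{sec:twophase} shows how to return from it to two-valued conductivities. Stirring and the removal of errors are the subject of Section~\ref{sec:moves}. These tools are applied in Section~\ref{sec:main} to prove \ref{R1} and \ref{R2}, and in Section~\ref{sec:null} to prove \ref{R3}.

\subsection*{Notation}
Functions on $\T^d$ are identified with periodic functions on $\R^d$. The symbols $\nabla$, $\dv$ and $\|\cdot\|_{C^k}$ refer to the space variable, and the divergence of a matrix field is taken row by row. We write $|A|$ for the operator norm and $e^{s\Delta}$ for the heat semigroup. Positive constants $c$ and $C$ may change from line to line.

A function on $\T^d$ is \emph{even} if it is invariant under all reflections $\sigma=\diag(\pm1,\dots,\pm1)$. Functions on the cube are identified with their even extensions.

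\section{Paths with a free flux}\label{sec:paths}
Let $u\in L^2(0,T;H^1(\Omega))$ and $J\in L^2((0,T)\times\Omega;\R^d)$. We say that $(u,J)$ \emph{connects} $u_0\in L^2(\Omega)$ to $v\in L^2(\Omega)$ if
\begin{equation}\label{eq:weak}
\int_\Omega v\,\varphi(T)-\int_\Omega u_0\,\varphi(0)=\int_0^T\!\!\int_\Omega\big(u\,\partial_t\varphi-J\cdot\nabla\varphi\big)
\end{equation}
for all Lipschitz functions $\varphi$ on $[0,T]\times\overline\Omega$. In this case $u\in C([0,T];L^2(\Omega))$ with $u(0)=u_0$ and $u(T)=v$. The mean value of $u(t)$ is constant, and
\begin{equation}\label{eq:energy}
\int_0^T\!\!\int_\Omega J\cdot\nabla u=\tfrac12\|u_0\|_{L^2}^2-\tfrac12\|v\|_{L^2}^2.
\end{equation}
Equation \eqref{eq:heat} is understood as \eqref{eq:weak} with $J=a\nabla u$, and it has a unique solution. The same holds for a bounded, measurable and uniformly elliptic matrix field $A$ in place of $a$. We never assume that $A$ is symmetric.

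\begin{definition}\label{def:path}
Let $0<\lambda\le\Lambda$. A \emph{$(\lambda,\Lambda)$-path} of duration $T$ from $u_0$ to $v$ is a pair $(u,J)$ that connects $u_0$ to $v$ and has the following properties:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $(J-\lambda\nabla u)\cdot(J-\Lambda\nabla u)\le0$ almost everywhere;
\item\label{P2} $\nabla u$ and $J$ are continuous on an open subset of $(0,T)\times\Omega$ of full measure.
\end{enumerate}
\end{definition}

Condition \ref{P1} says that $J$ lies in the closed ball with diameter $[\lambda\nabla u,\Lambda\nabla u]$. It is therefore convex in $J$, and it persists when $[\lambda,\Lambda]$ is enlarged. If the interval is enlarged at both ends, the inequality becomes strict wherever $\nabla u\ne0$.

Our a priori bounds come from \eqref{eq:energy}, which controls the product of gradient and flux without any constitutive law. The same device provides coercivity in \cite{SX}.

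\begin{lemma}[Elementary properties]\label{lem:paths}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:speed} If $(u,J)$ is a $(\lambda,\Lambda)$-path of duration $T$ and $s>0$, then $(u(st,x),sJ(st,x))$ is an $(s\lambda,s\Lambda)$-path of duration $T/s$.
\item\label{it:concat} Suppose that there are $(\lambda,\Lambda)$-paths from $U_j$ to $U_{j+1}$, $j\ge0$, with summable durations, and that $U_j\to v$ in $L^2$. Then their concatenation is a $(\lambda,\Lambda)$-path from $U_0$ to $v$.
\item\label{it:matrix} Let $A$ be a smooth matrix field on $[0,T]\times\T^d$ with $A\xi\cdot\xi\ge\nu|\xi|^2$ and $|A|\le M$, where $\nu>0$. If $u$ solves $\partial_tu=\dv(A\nabla u)$ with datum in $L^2$, then $(u,A\nabla u)$ is a $(1/L,L)$-path with $L=(1+M^2)/\nu$. If $|A-I|\le\frac12$, it is a $(\frac12,\frac32)$-path.
\item\label{it:even} A $(\lambda,\Lambda)$-path on $\T^d$ with even temperature yields a $(\lambda,\Lambda)$-path on the cube with the same temperature.
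\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{it:speed} is immediate. For \ref{it:concat}, we expand \ref{P1} and use \eqref{eq:energy}. On the $j$-th piece this gives
\[
\iint\big(|J|^2+\lambda\Lambda|\nabla u|^2\big)\le\tfrac{\lambda+\Lambda}2\big(\|U_j\|_{L^2}^2-\|U_{j+1}\|_{L^2}^2\big).
\]
The right-hand sides telescope and the mean value is constant. So the concatenation has the required integrability, and \eqref{eq:weak} follows by summation.

In \ref{it:matrix}, $u$ is smooth for $t>0$ and $|J|^2+|\nabla u|^2\le L\,J\cdot\nabla u$, which implies \ref{P1}. For $(\lambda,\Lambda)=(\frac12,\frac32)$, condition \ref{P1} reads $|J-\nabla u|\le\frac12|\nabla u|$.

For \ref{it:even}, each field $\sigma J(t,\sigma x)$ forms a path together with $u$. By convexity, so does the average of these fields over all $\sigma$. Testing the averaged pair with even extensions gives \eqref{eq:weak} on the cube.
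\end{proof}

\section{From paths to two-valued conductivities}\label{sec:twophase}
The aim of this section is the following statement. Its hypothesis involves the harmonic and the arithmetic mean of the two conductivities, as is familiar from laminates \cite{MT}.

\begin{theorem}[Exact two-phase realisation]\label{thm:twophase}
Let $0<\alpha<\beta$ and
\begin{equation}\label{eq:means}
\frac{2\alpha\beta}{\alpha+\beta}<\lambda\le\Lambda<\frac{\alpha+\beta}2.
\end{equation}
If there is a $(\lambda,\Lambda)$-path of duration $T$ from $u_0$ to $v$, then $v\in\Reach_T^{\alpha,\beta}(u_0)$.
\end{theorem}

For given $\lambda\le\Lambda$, condition \eqref{eq:means} holds whenever $\alpha\le\lambda/2$ and $\beta\ge2\Lambda$. We use the Baire category method in the form of \cite{Kirchheim,DLS}. Convex integration was applied to isotropic elliptic equations in \cite{AFS}.

\subsection{Geometry of the inclusion}
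We describe a gradient $E\in\R^d$ and a flux $J\in\R^d$ by the linear coordinates $z=(P,Q)$ given by
\[
E=P+Q,\qquad J=\beta P+\alpha Q.
\]
Thus $J=\alpha E$ means $P=0$, and $J=\beta E$ means $Q=0$. We set $|z|^2=|P|^2+|Q|^2$ and
\[
m(z)=\min\{|P|,|Q|\},\qquad\U=\big\{z\colon(\alpha+\beta)\,P\cdot Q>2\sqrt{\alpha\beta}\,|P||Q|\big\}.
\]
The set $\U$ is open, and $m>0$ on $\U$.

\begin{lemma}\label{lem:geometry}
Assume \eqref{eq:means}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:inside} If $E\ne0$ and $(J-\lambda E)\cdot(J-\Lambda E)\le0$, then $z\in\U$.
\item\label{it:coercive} If $z\in\U$, then $E\cdot J\ge\alpha|z|^2$.
\item\label{it:segment} For each $z\in\U$ there is $\hat z$, with gradient $\hat E$ and flux $\hat J$, such that
\[
\hat E\cdot\hat J=0,\qquad|\hat z|\ge\tfrac12m(z),\qquad[z-\hat z,z+\hat z]\subset\U.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:inside} By \eqref{eq:means} and the comment after Definition~\ref{def:path},
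\[
0>\Big(J-\frac{2\alpha\beta}{\alpha+\beta}E\Big)\cdot\Big(J-\frac{\alpha+\beta}2E\Big)=\frac{(\beta-\alpha)^2}{2(\alpha+\beta)}\,(\beta P-\alpha Q)\cdot(P-Q).
\]
Hence $(\alpha+\beta)P\cdot Q>\beta|P|^2+\alpha|Q|^2\ge2\sqrt{\alpha\beta}\,|P||Q|$.

\ref{it:coercive} We have $E\cdot J=\beta|P|^2+(\alpha+\beta)P\cdot Q+\alpha|Q|^2$ and $P\cdot Q>0$.

\ref{it:segment} For $\hat z=(rP,sQ)$ we compute
\[
\hat E\cdot\hat J=\beta|P|^2r^2+(\alpha+\beta)(P\cdot Q)\,rs+\alpha|Q|^2s^2.
\]
Since $z\in\U$, this quadratic form in $(r,s)$ has positive discriminant. It therefore has a zero with $\max\{|r|,|s|\}=\frac12$. Along the resulting segment, $P$ and $Q$ are multiplied by positive factors, and this preserves $\U$.
\end{proof}

\begin{lemma}[Localised waves]\label{lem:wave}
Let $\hat E\cdot\hat J=0$ and let $\chi\in C_c^\infty(B)$ for a ball $B\subset\R\times\R^d$. There are a unit vector $\omega$ and pairs $(u_k,J_k)\in C_c^\infty(B)$ with $\partial_tu_k=\dv J_k$ and
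\[
(\nabla u_k,J_k)-\chi\cos(k\,\omega\cdot x)\,(\hat E,\hat J)\longrightarrow0\quad\text{uniformly as }k\to\infty.
\]
\end{lemma}

\begin{proof}
Choose $\omega\perp\hat J$ such that $\hat E$ is a multiple of $\omega$. If $\hat E=0$, this uses $d\ge2$. Put $\Xi_k=-k^{-2}\chi\cos(k\,\omega\cdot x)\hat E$ and
\[
u_k=\dv\Xi_k,\qquad J_k=\partial_t\Xi_k+\dv\big(k^{-1}\chi\sin(k\,\omega\cdot x)\,(\hat J\otimes\omega-\omega\otimes\hat J)\big).
\]
The last term is divergence-free because the matrix is antisymmetric. The asymptotic formula follows by differentiation.
\end{proof}

\subsection{The Baire argument}
\begin{proof}[Proof of Theorem~\ref{thm:twophase}]
Let $(\bar u,\bar J)$ be the given path. Let $O$ be the open subset of the set in \ref{P2} on which $\nabla\bar u\ne0$. By \ref{P1}, both $\nabla\bar u$ and $\bar J$ vanish almost everywhere outside $O$.

\emph{Step 1: The space.} Consider the pairs $(u,J)$ that connect $u_0$ to $v$, differ from $(\bar u,\bar J)$ by an element of $C_c^\infty(O)$, and for which the coordinates $z$ of $(\nabla u,J)$ lie in $\U$ everywhere on $O$. Let $X_0$ be the set of these fields $z$.

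By Lemma~\ref{lem:geometry}\,\ref{it:inside}, $X_0$ is not empty. By Lemma~\ref{lem:geometry}\,\ref{it:coercive} and \eqref{eq:energy}, it is bounded in $L^2$. Its weak closure $X$ is therefore compact and metrisable in the weak topology.

\emph{Step 2: Perturbation.} We claim that for each $z\in X_0$ there are $z_k\in X_0$ with
\begin{equation}\label{eq:perturb}
z_k\rightharpoonup z,\qquad\liminf_{k\to\infty}\|z_k-z\|_{L^2}^2\ge\frac1{128}\iint m(z)^2.
\end{equation}
For $y\in O$ let $\hat z_y$ be given by Lemma~\ref{lem:geometry}\,\ref{it:segment} at $z(y)$. By continuity, every sufficiently small closed ball $B\subset O$ centred at $y$ satisfies
\[
z(y')+[-1,1]\,\hat z_y\subset\U\quad\text{and}\quad|\hat z_y|\ge\tfrac14m(z(y'))\qquad\text{for all }y'\in B.
\]
By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least half of $\iint m(z)^2$. In each of them take a cut-off $0\le\chi\le1$ with $\int\chi^2\ge|B|/2$, and add the wave of Lemma~\ref{lem:wave}.

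The segments above form a compact subset of $\U$, so the resulting field $z_k$ belongs to $X_0$ for large $k$. It converges weakly to $z$. In the limit, each ball contributes
\[
\tfrac12|\hat z_y|^2\int\chi^2\ge\tfrac1{64}\int_Bm(z)^2
\]
to $\|z_k-z\|_{L^2}^2$. This proves \eqref{eq:perturb}.

\emph{Step 3: Conclusion.} The $L^2$-norm is lower semicontinuous on $X$, so by Baire's theorem it has a point of continuity $z\in X$. Every sequence in $X$ that converges weakly to $z$ then converges strongly.

Take $z^l\in X_0$ with $z^l\rightharpoonup z$. By Step 2 and a diagonal argument, there are $\tilde z^l\in X_0$ with $\tilde z^l\rightharpoonup z$ and $\|\tilde z^l-z^l\|_{L^2}^2\ge\frac1{256}\iint m(z^l)^2$. Both sequences converge strongly to $z$. Hence $m(z)=0$ almost everywhere.

The temperatures belonging to $z^l$ all have the same mean value. By Poincar\'e's inequality they converge in $L^2(0,T;H^1)$, and \eqref{eq:weak} passes to the limit. So $z$ belongs to a pair $(u,J)$ that connects $u_0$ to $v$. Setting $a=\alpha$ where $P=0$ and $a=\beta$ elsewhere, we obtain $J=a\nabla u$.
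\end{proof}

\section{Stirring and the removal of errors}\label{sec:moves}
From now on we construct paths on $\T^d$. If $\Omega$ is the cube, the data are even, and we check that the temperature stays even. This suffices by Lemma~\ref{lem:paths}\,\ref{it:even}.

\subsection{Stirring}
We recall three facts for an open cube $D\subset\R^d$, $d\ge2$. A positive linear operator on $L^1(D)$ is \emph{doubly stochastic} if it preserves constants and integrals.
\begin{itemize}
\item If $w\prec u_0$, then $w=\mathcal Mu_0$ for a doubly stochastic operator $\mathcal M$ (Ryff \cite{Ryff}).
\item The operators $h\mapsto h\circ\Phi$, with $\Phi$ invertible and measure preserving, are dense among the doubly stochastic operators in the weak operator topology of $L^2$ (Brown \cite{Brown}).
\item Every measure preserving map of $D$ is an $L^2$-limit of time-one maps of divergence-free fields in $C_c^\infty((0,1)\times D;\R^d)$ (Brenier and Gangbo \cite{BG}).
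\end{itemize}
The first two facts are stated in these references for the unit interval, which is isomorphic to $D$ as a probability space.

\begin{lemma}[Stirring]\label{lem:stir}
Let $u_0,w\in L^2(\T^d)$ with $w\prec u_0$, and let $\eps>0$. There is a smooth, uniformly elliptic matrix field $A$ on $[0,1]\times\T^d$ such that the equation $\partial_tu=\dv(A\nabla u)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The solution with datum $u_0$ satisfies $u(1)=w+\dv\Xi$ with $\|\Xi\|_{L^2}\le\eps$.
\item\label{it:lip} For every smooth datum $h$ with period in $2\pi\N$, the solution satisfies $\|\nabla u(t)\|_{L^\infty}\le C_A\|\nabla h\|_{L^\infty}$ on $[0,1]$, where $C_A$ depends only on $A$.
\item If $u_0$ and $w$ are even, then all even data have even solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=(0,\pi)^d$ if $u_0$ and $w$ are even, and $D=(0,2\pi)^d$ otherwise. If measure preserving maps converge in $L^2$, then so do their compositions with $u_0$. The three facts thus yield time-one maps $\Phi_k$ with $u_0\circ\Phi_k\rightharpoonup w$ in $L^2(D)$.

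After reversing the direction of the flow, $u_0\circ\Phi_k$ is the value at time $1$ of the solution to $\partial_tu+b\cdot\nabla u=0$, for a divergence-free field $b\in C_c^\infty((0,1)\times D)$. We extend $b$ to $\T^d$, in the even case by $b(t,\sigma x)=\sigma b(t,x)$. The operator $\nabla\Delta^{-1}$ is compact on functions of mean zero. For large $k$ we therefore have $\|\nabla\Delta^{-1}(u(1)-w)\|_{L^2}\le\eps/2$.

Fix this $b$ and consider
\begin{equation}\label{eq:drift}
\partial_tu+b\cdot\nabla u=\nu\Delta u.
\end{equation}
As $\nu\to0$, the value at time $1$ converges in $L^2$ to that of the transport equation. For smooth data this is the energy estimate, and it extends to $L^2$ because all solution operators are contractions. So (i) holds for \eqref{eq:drift} with small $\nu>0$. Property (iii) follows from the symmetry of $b$. Property (ii) follows from the maximum principle and
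\[
(\partial_t+b\cdot\nabla-\nu\Delta)|\nabla u|^2\le2\|\nabla b\|_{L^\infty}|\nabla u|^2.
\]

Finally, compactly supported divergence-free fields have mean zero. The antisymmetric matrix $H_{ij}=\Delta^{-1}(\partial_jb_i-\partial_ib_j)$ therefore satisfies $\dv(H\nabla u)=-b\cdot\nabla u$. Thus \eqref{eq:drift} has the required form with $A=\nu I+H$.
\end{proof}

\subsection{Exact removal of small errors}
An error $\dv\Xi$ will be measured at frequency $n\in\N$ by
\[
[\Xi]_n=n^{1+d}\sup_{y}\int_{B(y,1/n)}|\Xi|.
\]
Note that $[\Xi]_n\le Cn\|\Xi\|_{L^\infty}$ and $[\Xi]_n\le Cn^{1+d/2}\|\Xi\|_{L^2}$. It is essential that the constant $\eta$ in the next lemma does not depend on $n$.

\begin{lemma}[Removal of errors]\label{lem:correct}
For $\kappa\in(0,1]$ there is $\eta=\eta(d,\kappa)>0$ with the following property. Let $g(x)=\sum_{i=1}^dr_i\cos x_i$ with $\kappa\le r_i\le1$, and let $n\in\N$ and $\theta>0$. Suppose that $w\in C^\infty(\T^d)$ and $\Xi\in L^2(\T^d;\R^d)$ satisfy $\dv\Xi\in L^2$ and
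\begin{equation}\label{eq:small}
[\Xi]_n\le\eta\theta,\qquad n^{-k}\|\nabla^kw\|_{L^\infty}\le\eta\theta\quad(1\le k\le4).
\end{equation}
Then there is a $(\frac12,\frac32)$-path of duration $2n^{-2}$
\[
\text{from}\quad w+\theta g(n\,\cdot)+\dv\Xi\quad\text{to}\quad w+e^{-2}\theta g(n\,\cdot).
\]
If $w$ and $\dv\Xi$ are even, then so is the temperature.
\end{lemma}

\begin{proof}
Condition \ref{P1} is invariant under parabolic scaling and under multiplication of $(u,J)$ by a constant. We may thus assume $n=\theta=1$, with all functions now of some period in $2\pi\N$. The constants below depend only on $d$ and $\kappa$.

\emph{Step 1: The temperature.} For $t\in[0,1]$ we solve the heat equation, with $J=\nabla u$. Since $\Delta g=-g$,
\[
u(1)=e^{-1}g+w+\dv\Theta,\qquad\Theta=e^{\Delta}\Xi+\int_0^1e^{s\Delta}\nabla w\,ds.
\]
The field $\Theta$ is smooth. By \eqref{eq:small} and the Gaussian decay of the heat kernel, $\|\Theta\|_{C^3}\le C\eta$. For $t\in[1,2]$ we define
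\[
u=e^{-t}g+w+(2-t)\dv\Theta,\qquad R=-\Theta-\nabla w-(2-t)\nabla\dv\Theta.
\]
Then $u$ has the required final value and symmetry, and $\partial_tu=\dv(\nabla u+R)$. Moreover,
\begin{equation}\label{eq:Rsmall}
\|R\|_{C^1}+\|\nabla u-e^{-t}\nabla g\|_{C^1}\le C\eta.
\end{equation}
It remains to change $R$ by a divergence-free field so that it is bounded by $\frac12|\nabla u|$.

\emph{Step 2: Critical points.} The critical points of $g$ are the points $y\in\pi\Z^d$. For small $\eta$, \eqref{eq:Rsmall} gives
\begin{equation}\label{eq:far}
|\nabla u|\ge c\quad\text{outside the balls }B(y,\tfrac12).
\end{equation}
For each $y$ there is a reflection $\sigma$ with $\sigma\nabla^2g\ge\kappa\cos(1)\,I$ on $B(y,1)$. For small $\eta$, the field $F=\sigma\nabla u(t,\cdot)$ therefore satisfies
\[
(F(x)-F(x'))\cdot(x-x')\ge c|x-x'|^2\quad\text{on }B(y,1),\qquad|F(y)|\le C\eta.
\]
In particular, $F$ points outwards on $\partial B(y,\frac12)$. It thus has a zero $\xi_y(t)\in B(y,\frac12)$. This zero is unique, and it is smooth in $t$ by the implicit function theorem. We obtain
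\begin{equation}\label{eq:near}
|\nabla u(t,x)|\ge c\,|x-\xi_y(t)|\quad\text{on }B(y,1).
\end{equation}

\emph{Step 3: The flux.} Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,\frac12)$. For each $i$ choose some $l\ne i$ and set
\[
V_i=\partial_l(\chi x_l)\,e_i-\partial_i(\chi x_l)\,e_l.
\]
This field is divergence-free and equals $e_i$ on $B(0,\frac12)$. Define
\[
\tilde R(t,x)=R(t,x)-\sum_{y\in\pi\Z^d}\sum_{i=1}^dR_i(t,\xi_y(t))\,V_i(x-y).
\]
Then $\tilde R$ is smooth and periodic, and $\dv\tilde R=\dv R$.

The balls $B(y,1)$ are disjoint. On $B(y,\frac12)$ we thus have $\tilde R=R(t,x)-R(t,\xi_y(t))$, and so $|\tilde R|\le C\eta|\nabla u|$ by \eqref{eq:Rsmall} and \eqref{eq:near}. Elsewhere the same bound follows from \eqref{eq:Rsmall} and \eqref{eq:far}. For small $\eta$, the flux $J=\nabla u+\tilde R$ completes the path.
\end{proof}

\section{The reachable set}\label{sec:main}
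\subsection{A cascade that ends at a H\"older function}
In this section $g(x)=\sum_i\cos x_i$ and $\eta=\eta(d,1)$. Let $v\in C^{0,\gamma}(\T^d)$ with $\gamma\in(0,1)$, and fix $N\in\N$ with $N^\gamma>e^2$. For $j\ge0$ we set
\[
n_j=N^j,\qquad\theta_j=e^{-2j},\qquad v_j=e^{n_j^{-2}\Delta}v,\qquad U_j=v_j+\theta_j\,g(n_j\,\cdot).
\]
Then $U_j\to v$ uniformly, and the choice of $N$ gives
\begin{equation}\label{eq:dominate}
n_j^{-\gamma}/\theta_j\longrightarrow0.
\end{equation}
The standard estimate $\|\nabla^ke^{s\Delta}v\|_{L^\infty}\le Cs^{(\gamma-k)/2}\|v\|_{C^{0,\gamma}}$, $k\ge1$, yields
\begin{equation}\label{eq:vj}
n_j^{-k}\|\nabla^kv_j\|_{L^\infty}\le Cn_j^{-\gamma}\|v\|_{C^{0,\gamma}}\qquad(1\le k\le4).
\end{equation}
It also shows that $v_j-v_{j+1}=\dv\Theta_j$, where
\begin{equation}\label{eq:Thetaj}
\Theta_j=\int_{n_{j+1}^{-2}}^{n_j^{-2}}\nabla e^{s\Delta}v\,ds,\qquad\|\Theta_j\|_{L^\infty}\le Cn_j^{-1-\gamma}\|v\|_{C^{0,\gamma}}.
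\end{equation}

\begin{lemma}[Cascade]\label{lem:cascade}
There are $0<\lambda\le\Lambda$, depending only on $d$ and $N$, and an index $j_0$ such that for every $j\ge j_0$ there is a $(\lambda,\Lambda)$-path from $U_j$ to $v$ of duration at most $2$. If $v=0$, one can take $j_0=0$. If $v$ is even, then so is the temperature.
\end{lemma}

\begin{proof}
The even functions $g$ and $g(N\,\cdot)$ have the same distribution. By Lemma~\ref{lem:stir} there is a matrix field $A$, depending only on $d$ and $N$, that takes $g$ to
\[
g(N\,\cdot)+\dv\Xi,\qquad[\Xi]_N\le\eta/2.
\]

Starting from $U_j$, we apply $A_j(t,x)=A(n_j^2t,n_jx)$ for the time $n_j^{-2}$. By linearity we may follow the two summands of $U_j$ separately. By scaling, $\theta_jg(n_j\,\cdot)$ is taken to
\[
\theta_j\,g(n_{j+1}\,\cdot)+\dv\Xi_j',\qquad\Xi_j'=\theta_jn_j^{-1}\,\Xi(n_j\,\cdot),
\]
and $[\Xi_j']_{n_{j+1}}=\theta_j[\Xi]_N\le\eta\theta_j/2$. The solution $h$ with datum $v_j$ ends at $v_j+\dv\Xi_j''$, where $\Xi_j''=\int_0^{n_j^{-2}}A_j\nabla h\,dt$. Lemma~\ref{lem:stir}\,\ref{it:lip}, applied after rescaling, and \eqref{eq:vj} give
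\[
\|\Xi_j''\|_{L^\infty}\le Cn_j^{-2}\|\nabla v_j\|_{L^\infty}\le Cn_j^{-1-\gamma}\|v\|_{C^{0,\gamma}}.
\]
Here and below, $C$ is independent of $j$.

Using \eqref{eq:Thetaj}, we have arrived at the state
\[
v_{j+1}+\theta_j\,g(n_{j+1}\,\cdot)+\dv\Xi_j,\qquad\Xi_j=\Xi_j'+\Xi_j''+\Theta_j,
\]
with
\[
[\Xi_j]_{n_{j+1}}\le\tfrac12\eta\theta_j+Cn_j^{-\gamma}\|v\|_{C^{0,\gamma}}.
\]
By \eqref{eq:dominate} and \eqref{eq:vj}, condition \eqref{eq:small} holds with $w=v_{j+1}$, $n=n_{j+1}$ and $\theta=\theta_j$ for all large $j$. If $v=0$, it holds for all $j$. Lemma~\ref{lem:correct} then leads exactly to $U_{j+1}$.

By Lemma~\ref{lem:paths}\,\ref{it:matrix}, this is a $(\lambda,\Lambda)$-path from $U_j$ to $U_{j+1}$, where $\lambda$ and $\Lambda$ depend only on $A$. Since $N\ge8$, the durations $n_j^{-2}+2n_{j+1}^{-2}$ add up to less than $2$. Both moves preserve evenness, and Lemma~\ref{lem:paths}\,\ref{it:concat} finishes the proof.
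\end{proof}

\subsection{Characterisation of the reachable states}
\begin{theorem}[Results \ref{R1} and \ref{R2}]\label{thm:main}
Let $d\ge2$ and $T>0$. Let $u_0,v\in L^2(\Omega)$, where $u_0$ is not constant. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $v$ is H\"older continuous on $\overline\Omega$, with some positive exponent, and strictly majorised by $u_0$.
\item\label{it:b} There is $L>1$ such that $v\in\Reach_T^{\alpha,\beta}(u_0)$ whenever $0<\alpha\le1/L$ and $\beta\ge L$.
\item\label{it:c} $v\in\Reach_T(u_0)$.
\item\label{it:d} $v=u(T)$, where $u$ solves $\partial_tu=\dv(A\nabla u)$ with datum $u_0$ for some bounded, measurable and uniformly elliptic matrix field $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications \ref{it:b}$\Rightarrow$\ref{it:c}$\Rightarrow$\ref{it:d} are trivial.

\ref{it:d}$\Rightarrow$\ref{it:a}. By reflection we may assume $\Omega=\T^d$, and we extend $A$ by the identity for $t>T$. Solutions are locally H\"older continuous for $t>0$, and non-negative solutions satisfy Harnack's inequality \cite{Nash,Moser,AS}. In particular, $v$ is H\"older continuous. Since the integral is conserved, a non-negative datum that is not zero has a solution that is positive everywhere at time $T$.

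Let $c\in[\min v,\max v]$, and let $v^\pm$ be the values at time $T$ of the solutions with data $(u_0-c)_\pm$. Then $v-c=v^+-v^-$. As $u_0$ is not constant, one of $v^\pm$ is positive everywhere. As $v=c$ at some point, the other one is not zero, and so it is positive everywhere as well. Hence $(v-c)_+<v^+$, and
\[
\int(v-c)_+<\int v^+=\int(u_0-c)_+.
\]

\ref{it:a}$\Rightarrow$\ref{it:b}. We first note that $w\prec u_0$ for every $w$ that has the same integral as $v$ and is uniformly close enough to $v$. Indeed, both sides of the inequality in \eqref{eq:major} are continuous in $c$. So there is $\delta>0$ such that it holds for $v$ with a gap of at least $\delta$ on $[\min v-\delta,\max v+\delta]$. On this interval it persists for $w$. Outside the interval it is automatic once $\|w-v\|_{L^\infty}\le\delta$.

The functions $w_j=v_{j+1}+\theta_jg(n_{j+1}\,\cdot)$ have the same integral as $v$ and converge to $v$ uniformly. Fix $j\ge j_0$ so large that $w_j\prec u_0$ and that $v_{j+1}$ satisfies the second condition in \eqref{eq:small} with $n=n_{j+1}$ and $\theta=\theta_j$. We now join three paths:
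\begin{itemize}
\item Lemma~\ref{lem:stir} leads from $u_0$ to $w_j+\dv\Xi$ with $[\Xi]_{n_{j+1}}\le\eta\theta_j$;
\item Lemma~\ref{lem:correct} leads from there to $U_{j+1}$;
\item Lemma~\ref{lem:cascade} leads from $U_{j+1}$ to $v$.
\end{itemize}
If $u_0$ and $v$ are even, then so is the temperature. By Lemma~\ref{lem:paths}\,\ref{it:speed} and \ref{it:even}, we obtain a $(\lambda,\Lambda)$-path on $\Omega$ of duration $T$ from $u_0$ to $v$, for some $0<\lambda\le\Lambda$. Theorem~\ref{thm:twophase} gives \ref{it:b} with $L=\max\{2/\lambda,2\Lambda\}$.
\end{proof}

As a by-product we obtain the counterpart of \cite{KF} for equation \eqref{eq:heat}.

\begin{corollary}
The closure of $\Reach_T(u_0)$ in $L^2(\Omega)$ is $\{v\colon v\prec u_0\}$.
\end{corollary}

\begin{proof}
We may assume that $u_0$ is not constant. The set $\{v\prec u_0\}$ is closed and contains $\Reach_T(u_0)$. Conversely, let $v\prec u_0$. If $v$ is constant, it is strictly majorised by $u_0$ and hence reachable. Otherwise, by Theorem~\ref{thm:main}, $e^{s\Delta}v$ is strictly majorised by $v$, and therefore by $u_0$. So $e^{s\Delta}v$ is reachable, and it converges to $v$ as $s\to0$.
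\end{proof}

\begin{remark}[Other domains]\label{rem:domains}
Theorem~\ref{thm:main} also holds on $\Phi((0,\pi)^d)$ with insulated boundary, if $\Phi$ is bi-Lipschitz, has constant Jacobian, and is $C^1$ on an open set of full measure. Indeed, the map
\[
(u,J)\mapsto(u,\nabla\Phi\,J)\circ\Phi^{-1}
\]
preserves \eqref{eq:weak}, \ref{P2} and the product $J\cdot\nabla u$. It changes $|J|$ and $|\nabla u|$ by bounded factors. It therefore maps paths to paths, and uniformly parabolic equations to such equations. H\"older continuity and majorisation are preserved, and Section~\ref{sec:twophase} applies unchanged. This covers all boxes. It also covers the disc, by mapping concentric squares to concentric circles at constant speed.
\end{remark}

\section{Equilibration with fixed materials}\label{sec:null}
In Theorem~\ref{thm:main} the two materials depend on the initial state and on the target. If the target is the equilibrium, they can be chosen once and for all.

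\begin{theorem}[Result \ref{R3}]\label{thm:null}
Let $d\ge2$, $T>0$ and $0<\alpha<\beta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $K=K(d)$ such that, if $\beta\ge K\alpha$ and $\beta T\ge K$, then for every $u_0\in L^2(\Omega)$ the mean value of $u_0$ belongs to $\Reach_T^{\alpha,\beta}(u_0)$.
\item If $\beta\le2\alpha$ or $\beta T<2$, then no conductivity with $\alpha\le a\le\beta$ takes $u_0=\cos x_1$ to zero at time $T$.
\end{enumerate}
\end{theorem}

\subsection{Exciting the lowest modes}
To apply Lemma~\ref{lem:correct} uniformly in $u_0$, we need each mode $\cos x_i$ to carry a fixed share of the solution. A feedback law achieves this.

\begin{lemma}\label{lem:excite}
There is $c=c(d)>0$ with the following property. If $u_0\in L^2(\T^d)\setminus\{0\}$ has mean zero, then there is a $(\frac12,\frac32)$-path of duration $1$ from $u_0$ to a state $u_1\ne0$ with
\begin{equation}\label{eq:modes}
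\Big|\int u_1\cos x_i\Big|\ge c\,\|u_1\|_{L^2},\qquad i=1,\dots,d.
\end{equation}
If $u_0$ is even, then so is the temperature.
\end{lemma}

\begin{proof}
\emph{Step 1: Feedback.} Choose signs $s_i$ with $s_i\int u_0\cos x_i\ge0$, and let $h_i(x)=s_i\sin x_i/(2\sqrt d)$. As $|h|\le\frac12$, the map $p\mapsto p+|p|h(x)$ is Lipschitz and strongly monotone. By the theory of monotone operators \cite{Lions}, the equation
\[
\partial_tu=\dv(\nabla u+|\nabla u|\,h)
\]
has a unique solution with datum $u_0$. By uniqueness, it is even if $u_0$ is. Its flux equals $A\nabla u$ for $A=I+h\otimes\nabla u/|\nabla u|$, with $A=I$ where $\nabla u=0$. Note that $|A-I|\le\frac12$.

The function $\mu_i(t)=s_i\int u\cos x_i$ satisfies $\mu_i(0)\ge0$ and
\[
\mu_i'=-\mu_i+\frac1{2\sqrt d}\int|\nabla u|\sin^2x_i.
\]
Since $u_0$ is not constant, it follows that
\begin{equation}\label{eq:mu}
\mu_i(1)\ge c\,I_i>0,\qquad I_i=\int_0^1\!\!\int|\nabla u|\sin^2x_i.
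\end{equation}

\emph{Step 2: An interpolation inequality.} Let $\phi\in H^1\cap C^{0,\gamma}(\T^d)$ have mean zero. For $0<\rho<\frac12$ we claim that
\begin{equation}\label{eq:interp}
\|\phi\|_{L^\infty}\le C\rho^\gamma\|\phi\|_{C^{0,\gamma}}+C\rho^{-d-2}\int|\nabla\phi|\sin^2x_i.
\end{equation}
On the two slabs $\{\rho<\pm x_i<\pi-\rho\}$ we have $\sin^2x_i\ge c\rho^2$. Poincar\'e's inequality gives constants $c_\pm$ such that the $L^1$-norm of $\phi-c_\pm$ on the respective slab is at most $C\rho^{-2}\int|\nabla\phi|\sin^2x_i$.

Every point of $\{0\le\pm x_i\le\pi\}$ lies within $2\rho$ of the centre of a ball of radius $\rho$ in that slab. Averaging over this ball, we bound $|\phi-c_\pm|$ on the closed half by the right-hand side of \eqref{eq:interp}. The two halves meet and $\phi$ has mean zero, so the claim follows.

\emph{Step 3: A lower bound for $I_i$.} The function $M(t)=\|u(t)\|_{L^\infty}$ is finite and non-increasing for $t>0$. Put $t_k=\frac12+2^{-k-1}$ and $\tau_k=t_k-t_{k+1}$. The interior H\"older estimate \cite{Nash,AS} gives $\gamma=\gamma(d)>0$ with
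\[
\|u(s)\|_{C^{0,\gamma}}\le C\tau_k^{-\gamma/2}M(t_{k+1})\qquad\text{for }s\in[t_k-\tfrac12\tau_k,t_k].
\]
We apply \eqref{eq:interp} to $u(s)$ with $\rho=\eps\sqrt{\tau_k}$ and average over these $s$. This yields
\[
M(t_k)\le C\eps^\gamma M(t_{k+1})+C_\eps\,2^{k(d+4)/2}I_i.
\]
Fix $\eps\in(0,1)$ with $C\eps^\gamma\le2^{-(d+6)/2}$ and iterate. As $M(t_k)\le M(\frac12)<\infty$, we obtain $M(1)\le CI_i$. Together with \eqref{eq:mu}, this shows that $u(1)\ne0$ and that $u(1)$ satisfies \eqref{eq:modes}.

\emph{Step 4: Smoothing.} Extend $A$ by $I$ outside $[0,1]$ and mollify it with a kernel that is even in each variable. This preserves $|A-I|\le\frac12$ and the reflection symmetry. By the energy estimate, the corresponding solutions converge to $u$ in $C([0,1];L^2)$. So \eqref{eq:modes} holds for one of them with $c/2$ in place of $c$, and Lemma~\ref{lem:paths}\,\ref{it:matrix} applies.
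\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}}
\begin{proof}[Proof of \textup{(i)}]
We may assume that $u_0\ne0$ has mean zero. All constants below depend only on $d$.

Lemma~\ref{lem:excite} leads to a state $u_1$. Its projection onto the eigenspace of $-\Delta$ for the eigenvalue $1$ has the form $\sum_ir_i\cos(x_i-y_i)$, with $c\|u_1\|_{L^2}\le r_i\le C\|u_1\|_{L^2}$. After a translation we have $y=0$. In the even case $y\in\{0,\pi\}^d$, so this translation preserves evenness. After multiplication by a constant we thus have
\[
u_1=\sum_ir_i\cos x_i+q,\qquad\kappa\le r_i\le1,\qquad\|q\|_{L^2}\le C,
\]
where $\kappa=\kappa(d)$ and $q$ involves only eigenvalues greater than or equal to $2$.

Running the heat equation for a time $S$ gives $e^{-S}\sum_ir_i\cos x_i+\dv\Xi$ with $\|\Xi\|_{L^2}\le Ce^{-2S}$. For large $S=S(d)$, Lemma~\ref{lem:correct} applies with $n=1$, $\theta=e^{-S}$ and $w=0$. It leads to a positive multiple of $\sum_ir_i\cos x_i$.

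Next let $S'=1+2\log(1/\kappa)$ and $a_i=1+(\log r_i)/S'\in[\frac12,1]$. In the time $S'$, the constant matrix $\diag(a_i)$ takes $\sum_ir_i\cos x_i$ to $e^{-S'}\sum_i\cos x_i$. From there, Lemma~\ref{lem:cascade} with $v=0$, $\gamma=\frac12$, $N=55$ and $j=0$ leads to zero.

Altogether we have a $(\lambda,\Lambda)$-path from $u_0$ to $0$ of duration at most $T_0$, where $\lambda$, $\Lambda$ and $T_0$ depend only on $d$. Let $K=\max\{4\Lambda/\lambda,\,2\Lambda T_0\}$, and apply Lemma~\ref{lem:paths}\,\ref{it:speed} with $s=\beta/(2\Lambda)$. The new path has duration at most $T$, and we extend it by zero up to time $T$. Since $\alpha\le s\lambda/2$ and $\beta=2s\Lambda$, Theorem~\ref{thm:twophase} gives the claim.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose that $u(T)=0$. We test \eqref{eq:weak} with $u_0=\cos x_1$ and use \eqref{eq:energy} and $\|\nabla u_0\|_{L^2}=\|u_0\|_{L^2}$. This gives
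\[
\|u_0\|_{L^2}^2=\iint a\nabla u\cdot\nabla u_0\le\Big(\tfrac12\|u_0\|_{L^2}^2\Big)^{1/2}\Big(\beta T\|u_0\|_{L^2}^2\Big)^{1/2},
\]
and hence $\beta T\ge2$.

Now let $\beta\le2\alpha$. We use an invariant cone, as in the theory of inertial manifolds \cite{FST}. Write $u=p+q$, where $p$ is the projection onto the eigenspace for the eigenvalue $1$. Then $\|\nabla p\|_{L^2}=\|p\|_{L^2}$ and $\|\nabla q\|_{L^2}^2\ge2\|q\|_{L^2}^2$. Testing the equation with $p-q$, we find that $Y=\|p\|_{L^2}^2-\|q\|_{L^2}^2$ satisfies
\[
\tfrac12Y'=-\int a|\nabla p|^2+\int a|\nabla q|^2\ge-\beta\|p\|_{L^2}^2+2\alpha\|q\|_{L^2}^2\ge-\beta Y.
\]
Since $Y(0)>0$, we get $Y(T)>0$, and so $u(T)\ne0$.
\end{proof}

\end{document}
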